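# A short proof of second-order sufficiency for the controlled Fokker–Planck equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronna and Tröltzsch proved that, for a bilinear control problem for the Fokker–Planck equation, a stationary control whose Hessian is positive on the critical cone satisfies quadratic growth in $L^2$. We give a short proof. Its only input from PDE theory is Lions' existence theorem for linear parabolic equations, applied at the reference control. It needs no adjoint state, no higher regularity and no Aubin–Lions lemma. It also shows that the additional smoothness and boundary hypotheses of the original theorem can be dropped.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be open, let $T,\nu>0$, and put $Q=\Omega\times(0,T)$. Fix
$$
b,c\in L^\infty(\Omega;\mathbb R^n),\qquad \rho_0,\rho_\Omega\in L^2(\Omega),\qquad \rho_Q\in L^2(Q).
$$
For a control $u:(0,T)\to\mathbb R^n$, write $b\otimes u=(b_1u_1,\dots,b_nu_n)$. The state equation is
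$$
\partial_t\rho-\nu\Delta\rho-\operatorname{div}\big(\rho\,(c+b\otimes u)\big)=0,\qquad \rho(0)=\rho_0,
$$
with zero flux through $\partial\Omega$.

As in [1], the equation is understood weakly. Put $H=L^2(\Omega)$ and $V=H^1(\Omega)$, so that $V\subset H\subset V^*$ with dense inclusions. Set
$$
U=L^2(0,T;\mathbb R^n),\qquad X=C([0,T];H),\qquad W=L^2(0,T;V)\cap H^1(0,T;V^*).
$$
Define bounded operators $A_0:V\to V^*$ and $N_i:H\to V^*$ by
$$
\langle A_0y,\varphi\rangle=\int_\Omega(\nu\nabla y+yc)\cdot\nabla\varphi\,dx,
\qquad
\langle N_iy,\varphi\rangle=-\int_\Omega y\,b_i\,\partial_i\varphi\,dx .
$$
The state $\rho_u$ is the solution in $W$ of
$$
\rho'+A_0\rho=\sum_{i=1}^n u_iN_i\rho,\qquad \rho(0)=\rho_0. \tag{1}
$$

Given real weights $\alpha_Q,\alpha_\Omega,\beta_i,\gamma_i$, the cost is
$$
F(u)=j(\rho_u)+\sum_{i=1}^n\int_0^T\Big(\frac{\gamma_i}{2}u_i^2+\beta_iu_i\Big)dt,
$$
where $j$ is the continuous quadratic functional on $X$ given by
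$$
j(y)=\frac{\alpha_Q}{2}\|y-\rho_Q\|_{L^2(Q)}^2+\frac{\alpha_\Omega}{2}\|y(T)-\rho_\Omega\|_H^2 .
$$

Let $\mathcal U\subset L^\infty(0,T;\mathbb R^n)$ be convex and let $\bar u\in\mathcal U$. We show in Step 1 below that $F$ is well defined and smooth on a neighbourhood of $\bar u$ in $U$. The tangent cone and the critical cone are
$$
\mathcal T=\operatorname{cl}_U\{\lambda(u-\bar u):\lambda>0,\ u\in\mathcal U\},
\qquad
C(\bar u)=\{v\in\mathcal T:F'(\bar u)v=0\}.
$$

**Theorem.** *Assume that $\gamma_i>0$ for all $i$, and that*
$$
F'(\bar u)(u-\bar u)\ge0\quad\text{for all }u\in\mathcal U, \tag{2}
$$
$$
F''(\bar u)v^2>0\quad\text{for all }v\in C(\bar u)\setminus\{0\}. \tag{3}
$$
*Then there are $\varepsilon,\delta>0$ such that*
$$
F(u)\ge F(\bar u)+\frac\delta2\|u-\bar u\|_{L^2}^2
\qquad\text{for all }u\in\mathcal U\text{ with }\|u-\bar u\|_{L^2}<\varepsilon .
$$

## 2. Previous results and what is new

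### The known theorem

The main result of Aronna and Tröltzsch [1, §6.5] is the theorem above for a bounded Lipschitz domain and a set $\mathcal U=\{u^{\min}\le u\le u^{\max}\}$ with bounds in $L^\infty$. It has three further hypotheses:

- **(a)** $b\in W^{1,\infty}$, and $(b\otimes\xi)\cdot\mathbf n=0$ on $\partial\Omega$ for every $\xi\in\mathbb R^n$, where $\mathbf n$ is the outer normal.
- **(b)** Either $c$ has a potential in $W^{2,\infty}$, or $c\in W^{1,\infty}$ and $c\cdot\mathbf n=0$ on $\partial\Omega$.
- **(c)** $\rho_0,\rho_\Omega\in H^1(\Omega)$.

Their proof verifies the hypotheses of an abstract theorem of Casas and Tröltzsch [2]. The difficulty is to pass to the limit, along weakly convergent directions $v$, in the Hessian term
$$
\iint_Q z\,(b\otimes v)\cdot\nabla p\,dx\,dt .
$$
Here $z$ is the linearized state and $p$ is the adjoint state. The long version of [1] does this in four stages:

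1. It reduces the state equation to a Neumann heat equation, separately in the two cases of (b).
2. It obtains regularity in $C([0,T];H^1)$ from maximal parabolic regularity and interpolation theory.
3. It proves convergence of the states and the adjoint states in that space.
4. It applies the Aubin–Lions lemma to the linearized states.

The journal version is shorter. According to the authors' description at the start of §6.5 of the long version, local Lipschitz continuity of $F''$ removes one adjoint estimate and simplifies parts of this verification. I know of no other proof of the theorem.

### Related results

Körner and Borzì [3] give a second-order analysis of a different Fokker–Planck problem, with ensemble costs and space–time dependent controls. El Mezegueldy and Dardour [4] prove second-order sufficiency for abstract bilinear systems whose control operator is bounded on the state space. That setting excludes the differential operators $N_i$. Aronna, Machado and Sierra Fonseca [5] treat problems with uncertain dynamics by showing that the Hessian is a compact perturbation of a multiple of the identity. We establish an analogous structure here.

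### What is new

The four stages above are replaced by one application of the product rule in time, identity (9) below. The adjoint equation, the implicit function theorem, the separate existence theory for $L^2$ controls and the abstract theorem of [2] are not needed either. No result of [1] is used.

The theorem obtained is also stronger. Hypotheses (a)–(c) are removed, $\Omega$ may be any open set, and $\mathcal U$ need only be convex. For example, (a) excludes the basic drift $c(x)+u(t)$, which corresponds to $b=(1,\dots,1)$. That case is now covered.

The individual devices are classical. The series in Step 1 is the Dyson expansion. The lemma in Step 2 is a version, for control operators from $H$ to $V^*$, of a lemma of Ball, Marsden and Slemrod [6, Lemma 3.7]. Passing to the primitive of the control is Goh's transformation [7], which is used for infinite-dimensional bilinear systems in [8]. Step 3 is the standard argument for Legendre forms [9, §3.3]. All three steps are proved in full.

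## 3. Proof

Besides elementary functional analysis, we use one textbook result [10, Ch. 1, Theorem 3.1; Ch. 3, Theorem 4.1 and Remark 4.3].

> **Lions' theorem.** The space $W$ embeds continuously in $X$. Let $A(t):V\to V^*$ be a uniformly bounded, weakly measurable family of linear operators. Suppose that $\langle A(t)y,y\rangle\ge\theta\|y\|_V^2-\omega\|y\|_H^2$ for some $\theta>0$ and $\omega\in\mathbb R$, all $y\in V$ and a.e. $t$. Then for $f\in L^2(0,T;V^*)$ and $y_0\in H$, the problem $y'+Ay=f$, $y(0)=y_0$ has a unique solution $y\in W$. It depends linearly and continuously on $(f,y_0)$.

We apply it to $A(t)=A_0-\sum_i\bar u_i(t)N_i$. This family is measurable and uniformly bounded. With $M=\operatorname{ess\,sup}_Q|c+b\otimes\bar u|$, Young's inequality gives
$$
\langle A(t)y,y\rangle\ge\frac\nu2\|\nabla y\|_{L^2}^2-\frac{M^2}{2\nu}\|y\|_H^2 ,
$$
so the hypotheses hold. We obtain the state $\bar\rho=\rho_{\bar u}$ and a bounded linear operator
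$$
S:L^2(0,T;V^*)\to W\subset X,
$$
where $Sf$ is the solution of $y'+Ay=f$, $y(0)=0$.

From now on $U$ carries the Hilbert norm
$$
\|v\|^2=\sum_i\gamma_i\int_0^Tv_i^2\,dt .
$$
It is equivalent to the $L^2$ norm, so it suffices to prove the theorem for this norm.

### Step 1. Expansion of the cost

For $v\in U$ and $y\in X$, put
$$
K_vy=\sum_iS(v_iN_iy)\in W .
$$
This expression is bilinear in $(v,y)$. Since $\|v_iN_iy\|_{L^2(0,T;V^*)}\le\|N_i\|\,\|v_i\|_{L^2}\|y\|_X$, there is a constant $\kappa$ with
$$
\|K_vy\|_X\le\kappa\|v\|\,\|y\|_X. \tag{4}
$$

For $u=\bar u+v$, equation (1) reads $\rho'+A\rho=\sum_iv_iN_i\rho$, $\rho(0)=\rho_0$. This is equivalent to $\rho=\bar\rho+K_v\rho$, and every solution $\rho\in X$ of the latter equation lies in $W$. Hence, when $\kappa\|v\|<1$, there is a unique state, given by the Neumann series
$$
\rho_{\bar u+v}=(I-K_v)^{-1}\bar\rho=\bar\rho+K_v\bar\rho+K_v^2\bar\rho+\cdots\qquad\text{in }X .
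$$
It depends smoothly on $v$, so $F$ is smooth near $\bar u$. Inserting the series into the cost gives, as $v\to0$,
$$
F(\bar u+v)=F(\bar u)+F'(\bar u)v+\tfrac12\big(\|v\|^2+r(v)\big)+O(\|v\|^3), \tag{5}
$$
where
$$
r(v)=j''(\bar\rho)[K_v\bar\rho,K_v\bar\rho]+2\,j'(\bar\rho)K_v^2\bar\rho . \tag{6}
$$
In particular,
$$
F''(\bar u)v^2=\|v\|^2+r(v)\qquad\text{for all }v\in U. \tag{7}
$$

### Step 2. Weak continuity of $r$

**Lemma.** *If $v_k\rightharpoonup v$ in $U$, then $K_{v_k}y\to K_vy$ in $X$ for every $y\in X$. Consequently $r(v_k)\to r(v)$.*

*Proof.* We have $N_iy\in C([0,T];V^*)$, and $K_v$ is linear in $v$. For the first claim it therefore suffices to show that, if $h_k\rightharpoonup0$ in $L^2(0,T)$, then
$$
S(h_kf)\to0\ \text{ in }X\qquad\text{for every }f\in C([0,T];V^*). \tag{8}
$$

The sequence $(h_k)$ is bounded in $L^2$, so the linear maps $f\mapsto S(h_kf)$ from $C([0,T];V^*)$ to $X$ are uniformly bounded. It is thus enough to prove (8) for a dense set of $f$. By the Weierstrass approximation theorem and the density of $V$ in $V^*$, we may take $f$ to be a polynomial in $t$ with coefficients in $V$.

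Let $w_k(t)=\int_0^th_k\,ds$. These functions tend to zero pointwise, by weak convergence. They are equicontinuous, because $|w_k(t)-w_k(s)|\le\|h_k\|_{L^2}|t-s|^{1/2}$. Hence $\|w_k\|_\infty\to0$.

The function $w_kf$ belongs to $W$ and vanishes at $t=0$. By the product rule,
$$
(w_kf)'+A(w_kf)=h_kf+w_k(f'+Af).
$$
By the definition of $S$, this says that
$$
S(h_kf)=w_kf-S\big(w_k(f'+Af)\big). \tag{9}
$$
Since $f\in X$ and $f'+Af\in L^2(0,T;V^*)$, the right side is $O(\|w_k\|_\infty)$ in $X$. This proves (8) and the first claim.

By the first claim and (4), we have $K_{v_k}\bar\rho\to K_v\bar\rho$ and
$$
K_{v_k}^2\bar\rho-K_v^2\bar\rho
=K_{v_k}\big(K_{v_k}\bar\rho-K_v\bar\rho\big)+\big(K_{v_k}-K_v\big)K_v\bar\rho\to0
$$
in $X$. Now (6) gives $r(v_k)\to r(v)$. $\square$

### Step 3. Quadratic growth

Suppose that the conclusion of the theorem fails. Then there are $u_k\in\mathcal U$ with
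$$
0<t_k:=\|u_k-\bar u\|\to0,\qquad F(u_k)<F(\bar u)+t_k^2/k .
$$
Put $v_k=(u_k-\bar u)/t_k$, so that $\|v_k\|=1$. After passing to a subsequence, $v_k\rightharpoonup v$ with $\|v\|\le1$. The cone $\mathcal T$ is closed and convex, hence weakly closed, so $v\in\mathcal T$.

Apply (5) to $t_kv_k$ and divide by $t_k^2/2$. Since $r(v_k)\to r(v)$ by the lemma, we get
$$
\frac{2}{t_k}F'(\bar u)v_k+1+r(v)\le o(1). \tag{10}
$$
The first term is nonnegative by (2). This has two consequences.

First, $0\le F'(\bar u)v_k\le O(t_k)$. Hence $F'(\bar u)v=0$, and so $v\in C(\bar u)$.

Second, $1+r(v)\le0$. Hence $v\ne0$, because $r(0)=0$. Moreover, by (7),
$$
F''(\bar u)v^2=\|v\|^2+r(v)\le1+r(v)\le0 .
$$
This contradicts (3) and proves the theorem. $\blacksquare$

## 4. Remarks

These remarks are not needed for the proof.

**1. The adjoint form of the Hessian.** Formula (7) agrees with the expression for $F''$ in [1]. Lions' theorem, with time reversed, gives $p\in W$ with
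$$
-p'+A^*p=\alpha_Q(\bar\rho-\rho_Q),\qquad p(T)=\alpha_\Omega(\bar\rho(T)-\rho_\Omega).
$$
Integration by parts in time yields $j'(\bar\rho)Sf=\int_0^T\langle f,p\rangle\,dt$. With $z=K_v\bar\rho$, formulas (6) and (7) become
$$
F''(\bar u)v^2=\iint_Q\big(\alpha_Qz^2-2z\,(b\otimes v)\cdot\nabla p\big)\,dx\,dt
+\alpha_\Omega\|z(T)\|_H^2+\sum_i\gamma_i\|v_i\|_{L^2}^2 .
$$

**2. Local uniqueness.** The closing remark of [1, §6.5] deduces local uniqueness of $\bar u$ from [2]. This also holds without (a)–(c): under the hypotheses of the theorem, $\bar u$ is isolated in $L^2$ among the stationary controls.

Indeed, suppose that $u_k\in\mathcal U\setminus\{\bar u\}$ are stationary and converge to $\bar u$ in $U$. Define $t_k$, $v_k$ and $v$ as in Step 3. Then
$$
0\ge F'(u_k)v_k=F'(\bar u)v_k+t_k\big(1+r(v_k)\big)+o(t_k).
$$
This gives (10) with $1/t_k$ in place of $2/t_k$, and the same contradiction follows.

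**3. Scope.** The form of the Fokker–Planck operator was used only to check the hypotheses of Lions' theorem and the boundedness of $N_i:H\to V^*$. The proof therefore applies to every system (1) with these properties on a separable Gelfand triple. It also applies to every $j\in C^2(X)$, with $o(\|v\|^2)$ as the remainder in (5). The lemma does use that the control consists of finitely many functions of time alone.
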